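# A counting proof of the classification of licci binomial edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Rinaldo and Terai classified the graphs whose binomial edge ideal is licci. We give a short proof of their theorem over any field. We write the Hilbert series as a polynomial in $u=1/(1-t)$ and reduce it modulo $u^4$. For a connected graph on $n$ vertices with Cohen–Macaulay binomial edge ideal, this shows that the quotient ring has regularity at least $n-2$ exactly when at most three vertices are not cut vertices. One explicit link completes the proof.

## 1. Introduction

Let $K$ be a field and $G$ a simple graph on $V=\{1,\dots,n\}$. Let $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$, with graded maximal ideal $\mathfrak m$, and put $f_{ij}=x_iy_j-x_jy_i$. The *binomial edge ideal* of $G$ is $J_G=(f_{ij}:\{i,j\}\in E(G))$.

Proper ideals $I,L$ of $S_{\mathfrak m}$ are *directly linked* if $I=\mathfrak a:L$ and $L=\mathfrak a:I$ for some complete intersection $\mathfrak a\subseteq I\cap L$. An ideal is *licci* if a finite chain of direct links joins it to a complete intersection.

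A *triangle with legs* consists of three disjoint paths of lengths $\ge 0$, together with a triangle joining one end of each.

**Theorem 1** (Ene–Rinaldo–Terai [ERT, Theorem 3.5]). *For a connected graph $G$ on $n$ vertices, the following are equivalent:*

- (i) *$(J_G)_{\mathfrak m}$ is licci;*
- (ii) *$S/J_G$ is Cohen–Macaulay and $n-2\le\operatorname{reg}(S/J_G)\le n-1$;*
- (iii) *$G$ is a path or a triangle with legs.*

### Previous work

The hard implication is (ii)⇒(iii). The proof in [ERT] uses the Matsuda–Murai bound $\operatorname{reg}(S/J_G)\le n-1$ [MM], and the theorem of Kiani and Saeedi Madani that only paths attain it [KS]. It also needs a new regularity bound in terms of the clique number, proved there by double induction. These bounds are combined with a formula for colon ideals, gluing theorems for decomposable graphs, and a case analysis around a cut vertex. The implication (iii)⇒(i) uses Johnson's theorem on sums of licci ideals [Jo].

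Since then, Bolognini, Macchia and Strazzanti have described necessary conditions on $G$ for $S/J_G$ to be Cohen–Macaulay [BMS]. Licci ideals containing a maximal regular sequence of quadrics are studied in [HPU], and quadratic and Koszul licci ideals in [MMM]. I have not had access to the full text of [MMM]. The proof in [ERT] is the only earlier proof of Theorem 1 that I know.

### What is new

We replace the regularity bounds, gluing theorems and case analysis by a single count, which proves the following.

**Theorem 2.** *Let $G$ be a connected graph on $n\ge2$ vertices, exactly $m$ of which are not cut vertices. If $S/J_G$ is Cohen–Macaulay, then*
$$\min\{\,n+1-\operatorname{reg}(S/J_G),\ 4\,\}=\min\{m,4\}.$$

No earlier bound on the regularity of binomial edge ideals is used. Even the upper bound in (ii) follows from Theorem 2. For (iii)⇒(i), we link the ideal of a triangle with legs to a complete intersection in one explicit step. No result of [ERT] is used.

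### Standard facts

We use four standard facts. For $W\subseteq V$, let $c(W)$ be the number of components of $G-W$, and put
$$P_W=(x_i,y_i: i\in W)+(f_{ij}: i,j\text{ lie in the same component of }G-W).$$

**(A)** [HHHKR, Lemma 3.1 and Theorem 3.2]. Each $P_W$ is a prime of height $n+|W|-c(W)$, and $J_G=\bigcap_W P_W$.

The prime $P_\emptyset$ is minimal over $J_G$, since it is the only $P_W$ containing no variable. So if $G$ is connected and $S/J_G$ is Cohen–Macaulay, then $\operatorname{ht}J_G=n-1$ and $\dim S/J_G=n+1$.

**(B)** If $I$ is homogeneous and $S/I$ is Cohen–Macaulay of dimension $d$, then its Hilbert series is $h(t)/(1-t)^d$, where $h$ is a polynomial of degree $\operatorname{reg}(S/I)$. (Extend the field and pass to an Artinian reduction.)

**(C)** [PS], [HU, Corollary 5.13]. If $I\neq0$ is generated by quadratic forms and $I_{\mathfrak m}$ is licci, then $S/I$ is Cohen–Macaulay and $\operatorname{reg}(S/I)\ge\operatorname{ht}I-1$. As in [ERT], this is used for (i)⇒(ii).

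**(D)** [BH, Corollary 2.3.10], [PS]. Let $\mathfrak a=(a_1,\dots,a_g)\subsetneq L=(b_1,\dots,b_g)$ be complete intersections of height $g$ in $S_{\mathfrak m}$, and write $a_i=\sum_j M_{ij}b_j$. Then $\mathfrak a:L=\mathfrak a+(\det M)$, and this ideal is directly linked to $L$.

For $n=1$ we have $J_G=0$, and Theorem 1 is trivial. Until Corollary 5, assume that $G$ is connected and $n\ge2$. Then $m\ge2$, because a leaf of a spanning tree is not a cut vertex of $G$.

## 2. Two lemmas

The first lemma is known; see [BMS, Theorem 3.5 and Lemma 4.1], and compare [BN, Proposition 3.10]. We prove it directly by Hartshorne's connectedness argument [Ha].

**Lemma 3.** *Suppose that $S/J_G$ is Cohen–Macaulay. If $T\subseteq V$ is minimal under inclusion subject to $c(T)\ge2$, then $|T|=1$ and $c(T)=2$.*

*Proof.* Put
$$\mathfrak p=P_\emptyset+P_T=(x_i,y_i:i\in T)+(f_{ij}:i,j\notin T).$$
By (A) for the complete graph, $\mathfrak p$ is a prime of height $n+|T|-1$.

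If $P_W\subseteq\mathfrak p$, then $W\subseteq T$. If moreover $W\neq T$, then $G-W$ is connected, so $P_W\supseteq P_\emptyset$. Hence $(J_G)_{\mathfrak p}=(P_\emptyset\cap P_T)_{\mathfrak p}$, and there is an exact sequence
$$0\to (S/J_G)_{\mathfrak p}\to (S/P_\emptyset)_{\mathfrak p}\oplus(S/P_T)_{\mathfrak p}\to (S/\mathfrak p)_{\mathfrak p}\to0.$$
The middle summands are domains of the positive dimensions $|T|$ and $c(T)-1$, and the last term is a field. So $(S/J_G)_{\mathfrak p}$ has depth $1$ and dimension $\max\{|T|,c(T)-1\}$. Since it is Cohen–Macaulay, this maximum is $1$. ∎

The second lemma uses the standard method of counting monomials up to binomial moves, as in [DES]. Put
$$u=\frac1{1-t},\qquad \varphi_k=(1-u)^k(1+ku)\quad(k\ge0).$$

**Lemma 4.** *The Hilbert series of $S/J_G$ is the following polynomial in $u$:*
$$H=\sum_{U\subseteq V}(-1)^{|U|}\prod_{C}\varphi_{|C|}. \tag{1}$$
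*Here $C$ runs over the vertex sets of the components of the induced subgraph $G[U]$.*

*Proof.* Grade $S$ by $\mathbb N^n$, with $\deg x_i=\deg y_i=e_i$. Fix $a\in\mathbb N^n$ with support $U$, and place $a_i$ tokens on vertex $i$. The monomials of degree $a$ arise by labelling each token $x$ or $y$. Exchanging two labels on the same vertex does not change the monomial.

The space $(J_G)_a$ is spanned by the differences of monomials related by exchanging two labels on adjacent vertices. So $\dim_K(S/J_G)_a$ is the number of classes of labellings under these two kinds of exchange.

The transpositions along the edges of a connected graph generate the full symmetric group. Thus the exchanges permute the labels arbitrarily within each component $C$ of $G[U]$. A class is therefore specified by the number of labels $x$ on each component, and
$$\dim_K(S/J_G)_a=\prod_C\Big(1+\sum_{i\in C}a_i\Big).$$

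Multiply by $t^{|a|}$, where $|a|=\sum a_i$, and sum over all $a$ with support $U$. The sum factors over the components, and a component with $k$ vertices contributes
$$\sum_{b\in\mathbb Z_{>0}^k}(1+|b|)\,t^{|b|}=\frac{d}{dt}\,\frac{t^{k+1}}{(1-t)^k}=(u-1)^k(1+ku)=(-1)^k\varphi_k.$$
Summing over $U$ gives (1). ∎

## 3. Proof of Theorem 2

We compute the order of vanishing of $H\in\mathbb Z[u]$ at $u=0$ in two ways.

Let $r=\operatorname{reg}(S/J_G)$. Substituting $t=(u-1)/u$ in (B) gives
$$H=\sum_{i=0}^r h_i\,(u-1)^i\,u^{n+1-i},\qquad h_r\ne0.$$
So $H$ has order exactly $n+1-r$.

Now use (1). Since $\varphi_k\equiv1\pmod{u^2}$ for every $k$, we have
$$\prod_C\varphi_{|C|}\equiv1+\sum_C(\varphi_{|C|}-1)\pmod{u^4}.$$
Substitute this in (1). The terms $1$ contribute $\sum_U(-1)^{|U|}=0$.

To collect the other terms, fix a nonempty set $C$ with $G[C]$ connected. Let $N[C]$ consist of $C$ and its neighbours. Then $C$ is a component of $G[U]$ exactly when $U=C\cup Y$ with $Y\subseteq V\setminus N[C]$. The signs $(-1)^{|U|}$ of these sets sum to zero unless $N[C]=V$, that is, unless $C$ is a *connected dominating set*. Hence
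$$H\equiv\sum_{C\text{ connected dominating}}(-1)^{|C|}(\varphi_{|C|}-1)\pmod{u^4}. \tag{2}$$

A nonempty set $C$ is a connected dominating set if and only if every superset of $C$ induces a connected graph. Equivalently, no $T\subseteq V\setminus C$ has $c(T)\ge2$. By Lemma 3, this says precisely that $C$ contains the set $Z$ of cut vertices of $G$.

So we may take the sum (2) over all $C\supseteq Z$. If $Z=\emptyset$, the extra term $C=\emptyset$ is zero, since $\varphi_0=1$. As $Z\ne V$, we have $\sum_{C\supseteq Z}(-1)^{|C|}=0$, and therefore
$$H\equiv\sum_{C\supseteq Z}(u-1)^{|C|}(1+|C|u)=D+u(u-1)\frac{dD}{du}\pmod{u^4},$$
where
$$D=\sum_{C\supseteq Z}(u-1)^{|C|}=(u-1)^{n-m}u^m$$
by the binomial theorem. Differentiating, we obtain
$$\boxed{\,H\equiv u^m\,(u-1)^{n-m}\,(nu+1-m)\pmod{u^4}.\,}$$
Since $m\ge2$, the polynomial on the right has order exactly $m$. Thus $\min\{n+1-r,4\}=\min\{m,4\}$. ∎

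## 4. Proof of Theorem 1

**(i)⇒(ii).** By (C) and (A), the ring $S/J_G$ is Cohen–Macaulay and $\operatorname{reg}(S/J_G)\ge n-2$. Since $m\ge2$, Theorem 2 gives $\operatorname{reg}(S/J_G)\le n-1$.

**(ii)⇒(iii).** Theorem 2 gives $m\le3$. Consider the blocks of $G$, that is, its bridges and its maximal 2-connected subgraphs. By Lemma 3, deleting a cut vertex leaves two components, so each cut vertex lies in exactly two blocks. Every other vertex lies in exactly one.

The block–cut tree can therefore be viewed as a tree whose nodes are the blocks and whose edges are the $n-m$ cut vertices. So there are $n-m+1$ blocks $B$, and
$$\sum_B(|V(B)|-2)=2(n-m)+m-2(n-m+1)=m-2.$$
If $m=2$, all blocks are edges. If $m=3$, one block is a triangle and the others are edges. Since no vertex lies in more than two blocks, $G$ is a path in the first case and a triangle with legs in the second.

**(iii)⇒(i).** The edge binomials of a disjoint union of paths form a regular sequence. Indeed, if the vertices are numbered consecutively along each path, the lexicographic leading terms $x_iy_{i+1}$ are pairwise coprime. This settles the case of a path.

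Let $G$ be a triangle on $1,2,3$ with legs, and let $F$ be the ideal generated by the $n-3$ binomials of the legs. Put $p=x_1-x_2$, $q=y_1-y_2$, and
$$L=(p,q)+F,\qquad \mathfrak a=(f_{12},\ f_{13}-f_{23})+F.$$
Then
$$\begin{pmatrix}f_{12}\\ f_{13}-f_{23}\end{pmatrix}=\begin{pmatrix}y_2&-x_2\\ y_3&-x_3\end{pmatrix}\begin{pmatrix}p\\ q\end{pmatrix},$$
and the matrix has determinant $f_{23}$. Extend it by an identity block for the generators of $F$. Since $\mathfrak a+(f_{23})=J_G$, fact (D) shows that $(J_G)_{\mathfrak m}$ is directly linked to the complete intersection $L_{\mathfrak m}$, provided that $L$ and $\mathfrak a$ have height $n-1$. We check these two heights.

Working modulo $(p,q)$ identifies the vertices $1$ and $2$. This turns $F$ into the binomial edge ideal of two disjoint paths with $n-3$ edges in total. So $\operatorname{ht}L=n-1$.

For $W\subseteq V$, at most one component of $G-W$ meets the triangle. Every other component is a segment of a leg, and is determined by the vertex of $W$ just before it on that leg. Thus $c(W)\le|W|+1$, and $\operatorname{ht}J_G\ge n-1$ by (A). Cramer's rule gives $f_{23}L\subseteq\mathfrak a$, so $J_GL\subseteq\mathfrak a\subseteq L$. Hence $\operatorname{ht}\mathfrak a=n-1$. ∎

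The classification for disconnected graphs [ERT, Proposition 3.7] follows from the same argument.

**Corollary 5.** *For any graph $G$, the ideal $(J_G)_{\mathfrak m}$ is licci if and only if all components of $G$ are paths, except possibly one triangle with legs.*

*Proof.* We may assume $J_G\ne0$. The ring $S/J_G$ is the tensor product over $K$ of the rings of the components. Let the $i$-th component have $n_i$ vertices, and let its ring have regularity $r_i$.

Suppose that $(J_G)_{\mathfrak m}$ is licci. Then every factor is Cohen–Macaulay. Heights and regularities add, so (C) gives $\sum_i(n_i-1-r_i)\le1$. An isolated vertex contributes $0$. By Theorem 2 and the proof of (ii)⇒(iii), every other summand is nonnegative, equals $0$ only for a path, and equals $1$ only for a triangle with legs.

Conversely, a disjoint union of paths gives a complete intersection. If there is also a triangle with legs, add the binomials of the path components to $F$. They form a regular sequence in new variables, so the same link works. ∎
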